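# Stationary Equilibria in Repeated Elections: Responsiveness without Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study infinitely repeated elections with adverse selection, moral hazard, normal noise, and no term limit, when strategies depend only on the voter's belief about the incumbent. For any finite number of types and any discount factor, if office is valuable enough, there is an equilibrium in which all types exert nearly maximal effort and are almost always re-elected. The voter's payoff therefore approaches the first best. In the same environment, no equilibrium has a re-election rule that is increasing in reputation. We also show that stationary electoral equilibria in the sense of Duggan and Martinelli need not exist.

---

Banks and Sundaram (1993) introduced the standard model of repeated elections with hidden types and hidden effort. In each period, a voter sees a noisy measure of the incumbent's effort and decides whether to replace him. They constructed trigger equilibria in which the voter dismisses an incumbent after one bad outcome, however good his reputation, because she expects him to shirk from then on. They asked whether the model also has interesting equilibria in which the past matters only through the voter's beliefs.

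Duggan and Martinelli (2017) organized the theory of dynamic elections around such equilibria. In a *stationary electoral equilibrium*, behavior depends only on beliefs, ties go to the incumbent, and better outcomes never hurt his chances. Their central question is whether democracy is *responsive*, that is, whether politicians who value office highly choose what the voter wants. The answer is positive with two periods (Duggan and Martinelli, 2020) and negative with an infinite horizon and a two-term limit (Duggan, 2017). Without a term limit, both the existence of stationary electoral equilibria and responsiveness under stationary play were left open.

We show that the first question has a negative answer and the second a positive one. Suppose that the voter's rule is increasing in reputation. An incumbent with an excellent reputation is then safe and stops trying, so the voter can get no more than the best type supplies voluntarily. When office is valuable, however, an incumbent just below the voter's standard works nearly as hard as possible, and she would rather keep him. Hence no such equilibrium exists. We also give explicit conditions under which there is no stationary electoral equilibrium.

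Our main result is that stationarity itself costs the voter almost nothing. When office is valuable, there is a stationary equilibrium in which every type, in every term, chooses nearly maximal effort and is re-elected with probability close to one. The voter dismisses the incumbent only if his log-odds fall very close to a fine lattice. When types are expected to behave differently, beliefs move across many lattice cells, so the rule creates almost no incentives. When types are expected to nearly pool, beliefs move so little that the lattice matters, and it supports high effort. The voter expects the first kind of play near the lattice and the second elsewhere, which makes her rule strictly optimal.

**Related literature.** The accountability literature begins with Barro (1973) and Ferejohn (1986), and Fearon (1999) stressed the conflict between selecting and sanctioning politicians. Without term limits, Anesi and Buisseret (2022) approach the first best with patient players and history-dependent punishments. Kartik, Lipnowski, and Pei (2025) characterize long-run effort when one type always works and strategies may depend on the whole career. Closest to this paper, Schwabe (2009) and Berliant and Duggan (2008) study strategies that depend on beliefs. Section 4.2 compares their results with ours.

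Our construction uses the lowest type's mixing probability to place the posterior at a chosen point, as in Kreps and Wilson (1982). It also uses the translation invariance of the incumbent's problem in log-odds, as in Dilmé and Kolb (2026). The observation that discontinuous functions of beliefs can imitate history dependence goes back at least to Mailath and Samuelson (2001).

## 1 Model

There is a voter and an infinite pool of politicians. Each politician has a private, persistent type $j\in\{1,\dots,n\}$, where $n\ge2$. Types are drawn independently from a prior $p$ with full support.

In each period, the incumbent privately chooses an effort $x\in X=[0,\bar x]$, and a public outcome $y\sim N(x,1)$ is realized. The unit variance is a normalization, and $\varphi$ denotes the standard normal density. The voter then re-elects the incumbent or permanently replaces him with a new draw.

The voter's expected stage payoff is $v(x)$, where $v$ is continuous and strictly increasing. She observes only $y$. A type-$j$ politician receives $\beta+w_j(x)$ in office and $0$ out of office, where $\beta$ is the office benefit. Everyone has discount factor $\delta\in(0,1)$.

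**Assumption 1.** Each $w_j$ is twice continuously differentiable, with $w_j''<0$ and an interior maximizer $\hat x_j$. Moreover, $w_1'<\dots<w_n'$ on $X$, and $\beta_j:=\beta+w_j(\hat x_j)>0$.

Higher types thus find effort less costly, and $\hat x_1<\dots<\hat x_n$. Payoffs are *quadratic* if $w_j(x)=-(x-\hat x_j)^2/2$. With quadratic payoffs, and only where stated, we also allow $X=[0,\infty)$.

### 1.1 Strategies and equilibrium

**Strategies.** The incumbent's *reputation* $b$ is the voter's belief about his type. Since the noise has full support, only interior beliefs arise, on or off the path. A stationary profile consists of Borel effort distributions $\pi_j(\cdot|b)$ and a Borel re-election rule $\rho(b)\in\{0,1\}$. Type $j$ generates outcomes with density $m_j(y)=\int\varphi(y-x)\,\pi_j(dx|b)$. The posterior $b'=b'(b,y)$ satisfies $b'_j\propto b_jm_j(y)$, and the incumbent is re-elected if $\rho(b')=1$.

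**Politicians' payoffs.** The value of a type-$j$ incumbent is the unique bounded solution to
$$Q_j(b)=\beta+\max_{x\in X}\{w_j(x)+r_j(x|b)\},\qquad r_j(x|b):=\delta\!\int\rho(b')\,Q_j(b')\,\varphi(y-x)\,dy.\tag{1}$$
We call $r_j$ his *reward*. Note that $\beta_j\le Q_j\le\beta_j/(1-\delta)$. In particular, optimal efforts are bounded even when $X=[0,\infty)$.

**Voter's payoff.** Let $f(b):=\sum_jb_j\int v\,d\pi_j(\cdot|b)$ be the voter's flow payoff. Her value from an incumbent with reputation $b$ is
$$V(b)=f(b)+\delta\,\mathbb E\big[\rho(b')V(b')+(1-\rho(b'))V(p)\big].\tag{2}$$

**Definition 1.1.** A stationary profile is a *stationary equilibrium* if, for all $b$:

1. Politician optimality: each $\pi_j(\cdot|b)$ is supported on the maximizers in (1).
2. Voter optimality: $\rho(b)=1$ if and only if $V(b)\ge V(p)$.

By the one-shot deviation principle, a stationary equilibrium is a perfect Bayesian equilibrium.

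**Definition 1.2.** A stationary equilibrium is *increasing in reputation* if $\rho(\tilde b)\ge\rho(b)$ whenever $\tilde b$ first-order stochastically dominates $b$. It is a *stationary electoral equilibrium* if $\rho(b'(b,y))$ is nondecreasing in $y$ for every $b$.

## 2 Monotone equilibria

This section studies the two kinds of monotonicity in Definition 1.2. All proofs are in the Appendix.

### 2.1 A ceiling on the voter's payoff

**Proposition 2.1.** *If a stationary equilibrium is increasing in reputation, then $(1-\delta)V(p)\le v(\hat x_n)$. Moreover, $\rho(b)=0$ for some $b$, and every such $b$ has $f(b)\le v(\hat x_n)$. The same holds with quadratic payoffs and $X=[0,\infty)$.*

An incumbent who is almost surely of type $n$ expects to stay in office for a long time whatever he does, so he chooses nearly $\hat x_n$. The voter keeps him, so a challenger cannot be worth more.

### 2.2 Nonexistence

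**Proposition 2.2.** *Fix all parameters other than $\beta$. If $\beta$ is large enough, no stationary equilibrium is increasing in reputation.*

Consider an incumbent just below the voter's standard. He is re-elected only after outcomes that high types produce more often than low types. Since types can imitate one another at a bounded cost, such outcomes must be rare when $\beta$ is large. This forces the types to nearly pool, and we show that they can pool only at $\bar x$. His flow payoff to the voter then violates Proposition 2.1.

The next result imposes no condition on how the rule varies with reputation.

**Proposition 2.3.** *Let $n=2$. There is no stationary electoral equilibrium in either of the following cases.*

*(a) $\delta\max_X|w_2-w_1|<(1-\delta)\min_X(w_2'-w_1')$, and $\beta$ is large enough.*

*(b) Payoffs are quadratic, $X$ is $[0,\bar x]$ or $[0,\infty)$ and contains $[\hat x_1-1,\hat x_2+1]$, and*
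$$4(\hat x_2-\hat x_1)\le\delta\beta\le(1-\delta)^2.$$

Politicians are allowed to mix in both cases. In case (b), their objectives are strictly concave, so the failure is not due to a nonconvexity in their problems.

## 3 High office benefit

We now present the main result, which shows that democracy can be responsive once monotonicity is dropped.

### 3.1 Responsive democracy

**Proposition 3.1.** *Fix $\varepsilon>0$ and all parameters other than $\beta$. For every large enough $\beta$, there is a stationary equilibrium with the following properties.*

1. *At every $b$ with $\rho(b)=1$, including $b=p$, each type chooses an effort above $\bar x-\varepsilon$ with probability at least $1-\varepsilon$, and is re-elected with probability at least $1-\varepsilon$.*
2. *The voter's choice is strictly optimal at every $b\neq p$.*

*Consequently, the supremum of $(1-\delta)V(p)$ over stationary equilibria converges to $v(\bar x)$ as $\beta\to\infty$.*

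Exact pooling at $\bar x$ is impossible, because beliefs would not move and effort would earn no reward. Incentives must therefore come from very small movements in beliefs.

#### Equilibrium construction

Except at the prior itself, behavior depends only on
$$z(b):=\log(b_2/b_1)-\log(p_2/p_1).$$
The voter dismisses the incumbent when $z$ lies in a set $K$ of very short intervals placed on a lattice $P\mathbb Z$, where $P$ is small. There are three kinds of beliefs.

*If $z\notin K$,* types $2,\dots,n$ choose $\bar x$. Type 1 chooses an effort $a$ near $\hat x_1$ with probability $P\nu/(1+P\nu)$ and chooses $\bar x$ otherwise. Writing $L(y)=\varphi(y-a)/\varphi(y-\bar x)$, we have
$$z'-z=\log\frac{1+P\nu}{1+P\nu L(y)}\approx P\nu\,(1-L(y)).\tag{3}$$
High outcomes thus take the log-odds close to $z+P\nu$. By adjusting $\nu$, we can put this point at any position relative to the lattice. We show that some position makes $a$ and $\bar x$ both optimal for type 1.

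*If $z\in K$,* every type would choose nearly his ideal effort. The distribution of $z'$ then spreads over many lattice cells, so the probability of dismissal hardly depends on effort.

*At the prior,* type 1 chooses slightly less than $\bar x$ and the other types choose $\bar x$. We support this by slowly varying the lengths of the intervals near $z=0$. A challenger is then slightly worse than an incumbent outside $K$ and much better than one inside $K$.

### 3.2 Unbounded effort

The construction above uses the upper bound on effort to let types pool. Responsiveness also holds without this bound in the linear-quadratic model.

**Proposition 3.2.** *Let payoffs be quadratic, $X=[0,\infty)$, and $v(x)=x$. For every $M$, if $\beta$ is large enough, there is a stationary equilibrium with $(1-\delta)V(p)\ge M$.*

In this equilibrium the roles are reversed: the voter re-elects only near the lattice, so re-election is rare.

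## 4 Discussion

### 4.1 Welfare analysis

Rules that are increasing in reputation give the voter at most $v(\hat x_n)$ per period, whatever the office benefit. Stationary rules can give her almost $v(\bar x)$. The gain comes from discipline and does not require a patient voter. The proof of Proposition 3.1 ranks the three kinds of beliefs by their flow payoffs, so the same profile is an equilibrium with short-lived voters.

### 4.2 Relationship to Schwabe (2009) and Berliant and Duggan (2008)

Schwabe (2009) studies two types, one of which never works. He finds that strategies depending only on current reputation cannot sustain effort. He restores effort by keeping the voter indifferent and letting her use performance cutoffs. In our model all types are strategic and can nearly pool at high effort. The voter then needs only the current reputation, and her preferences are strict.

Berliant and Duggan (2008) report the existence of a pure-strategy belief-stationary equilibrium in a related model. We know this result only from their abstract and have not compared assumptions, so we claim no priority for existence alone. Our contributions are that stationary equilibria can approach the first best and that monotone ones can fail to exist.

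### 4.3 Modeling choices

We require the voter's decision to depend on the posterior alone. If she could use the latest outcome to break ties, pooling at $\bar x$ could be supported as in Ferejohn (1986), and beliefs would play no role.

Our proofs use normal noise and hold $\delta$ fixed as $\beta$ grows. They do not settle whether stationary equilibria exist for every $\beta$, or what happens as $\delta\to1$ with $\beta$ fixed. The equilibria of Section 3 also depend finely on beliefs. They describe what stationarity permits, and we do not offer them as a description of actual voting.

## Appendix A: Proofs

If all efforts lie in $[0,\bar x]$, then
$$|\log(m_i(y)/m_j(y))|\le\bar x|y|+\bar x^2/2,\qquad(\log m_j)'(y)=\mathbb E_j[x\,|\,y]-y.\tag{A.1}$$
Efforts are *ordered* at $b$ if, for $i<j$, no point in the support of $\pi_i(\cdot|b)$ exceeds a point in the support of $\pi_j(\cdot|b)$. By (A.1), $m_j/m_i$ is then nondecreasing. Throughout, $Z$ is standard normal.

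**Proof of Proposition 2.1.** Equilibrium efforts are bounded, so (A.1) applies for some $\bar x$. Since $\rho(p)=1$, we have $\rho(b)=1$ whenever $b_n\ge1-p_1$.

Let $b_n\to1$. By (A.1), a politician who always chooses $\hat x_j$ wins any fixed number of elections with probability tending to one. Thus $Q_j(b)\to\beta_j/(1-\delta)$. Every optimal effort $x$ satisfies $Q_j(b)\le\beta+w_j(x)+\delta\beta_j/(1-\delta)$. Hence optimal efforts converge to $\hat x_j$, and $f(b)\to v(\hat x_n)$.

Let $\bar V=\limsup_{b_n\to1}V(b)$. Since $b_n'\to1$ in probability, (2) gives $\bar V\le v(\hat x_n)+\delta\bar V$. Voter optimality gives $V(p)\le\bar V$, which proves the first claim.

If $\rho\equiv1$, rewards are constant and $V(b)=\sum_jb_jv(\hat x_j)/(1-\delta)$. This is below $V(p)$ when $b_1$ is near one, a contradiction. Finally, $\rho(b)=0$ implies $V(p)>V(b)\ge f(b)+\delta V(p)$, so $f(b)\le v(\hat x_n)$. ∎

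**Proof of Proposition 2.2.** Suppose such equilibria exist along a sequence $\beta\to\infty$. Constants $C$ do not depend on $\beta$. By (1), $|Q_i-Q_j|\le\max|w_i-w_j|/(1-\delta)\le C$.

**Part 1: Choice of a belief.** Let $b^*=\sup\{b_n:\rho(b)=0\}$, which lies in $(0,1-p_1]$. Then $\rho(b)=1$ if $b_n>b^*$. Also, $\rho(b)=0$ if $1-b_1<b^*$, because $b$ is then dominated by a belief at which the voter dismisses.

Set $d=\beta^{-1/2}$ and choose $b$ with $b_n/b_1=(1-d)b^*/(1-b^*)$. By (A.1), we can give the intermediate types so little probability that $\rho(b)=0$ and, for all $|y|\le\beta$,
$$m_n(y)\le(1+d)m_1(y)\Rightarrow\rho(b')=0,\qquad m_n(y)\ge(1+2d)m_1(y)\Rightarrow\rho(b')=1.\tag{A.2}$$
The rest of the proof concerns play at this $b$.

**Part 2: Re-election is rare.** Let $r^*=\max_xr_1(x)$ and
$$A_j=\int r_1\,d\pi_j=\delta\int\rho(b')Q_1(b')m_j(y)\,dy.$$
Since $|r_j-r_1|\le C$ and $w_j$ is bounded, optimality gives $r^*-C\le A_j\le r^*$. By (A.2), $A_n\ge(1+d)A_1-o(1)$. Hence $r^*\le C/d$. Because $Q_1\ge\beta_1$, the re-election probability $q(x)$ after effort $x$ is $O(\beta^{-1/2})$, uniformly in $x$.

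**Part 3: Efforts.** By the Cauchy–Schwarz inequality, $|r_j'-r_i'|\le C\sqrt q\to0$. So $(w_j+r_j)-(w_i+r_i)$ is strictly increasing for $i<j$, and efforts are ordered. The posterior therefore increases with $y$ in the sense of stochastic dominance. Re-election thus occurs above a cutoff $\bar y\le\infty$, and Part 2 implies $\bar y\to\infty$.

If $\bar y=\infty$, each type chooses $\hat x_j$. Otherwise, differentiating (1) and using $u^2-1\ge(u-1)u$ for $u\ge1$ gives
$$r_j''\ge(\bar y-\bar x-1)\,r_j'\ge0\quad\text{on }X.$$
Zero effort is then not optimal. At an interior optimum, $r_j''\le-w_j''\le C$, so $w_j'=-r_j'\to0$. Hence every weak limit of $\pi_j$ is supported on $\{\hat x_j,\bar x\}$.

**Part 4: Contradiction.** Pass to a subsequence along which all $\pi_j$ converge. Each fixed $y$ eventually leads to dismissal, so (A.2) gives $m_n\le m_1$ everywhere in the limit. Both are densities, so they are equal. Convolution with $\varphi$ is injective, so the limits of $\pi_1$ and $\pi_n$ coincide. Since $\hat x_1\ne\hat x_n$, both are concentrated on $\bar x$. Efforts are ordered, so $f(b)\to v(\bar x)>v(\hat x_n)$. This contradicts Proposition 2.1. ∎

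**Lemma A.1.** *Let $n=2$. A stationary electoral equilibrium with ordered efforts at every belief is increasing in reputation.*

*Proof.* At each belief we have $\pi_1\ne\pi_2$. Otherwise the belief would not move, and the types would choose their distinct ideal efforts. By (A.1), $\log(m_2/m_1)$ is therefore strictly increasing. It takes both signs, since $m_1$ and $m_2$ are densities. So $y\mapsto z'$ is an increasing bijection onto an open interval containing $z$. Hence $\rho$ is nondecreasing on a neighborhood of every $z$, and thus on $\mathbb R$. ∎

**Proof of Proposition 2.3.** In case (a),
$$|r_2'-r_1'|\le\frac{\delta}{1-\delta}\max|w_2-w_1|<w_2'-w_1'.$$
Efforts are thus ordered, and Lemma A.1 and Proposition 2.2 apply.

In case (b), let $\eta=\hat x_2-\hat x_1$ and $S=\delta\beta/(1-\delta)$, so that $4\eta\le S\le1-\delta$. Since $0\le\delta\rho Q_j\le S$, we have $|r_j'|\le\varphi(0)S\le0.4S$ and $|r_j''|\le2\varphi(1)S\le1/2$. Each type therefore has a unique optimal effort, which satisfies $x_j=\hat x_j+r_j'(x_j)$.

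At any such effort, $|w_2-w_1|\le\eta(0.4S+\eta/2)\le0.525\,\eta S$. Evaluating (1) at each type's optimum gives $|Q_2-Q_1|\le0.525\,\eta S/(1-\delta)\le0.525\,\eta$. As $\mathbb E|Z|<0.8$, it follows that $|r_2'-r_1'|\le\eta/2$. Subtracting the first-order conditions gives
$$\Delta:=x_2-x_1\in[\eta/3,\,3\eta].$$

By Lemma A.1 and Proposition 2.1, the voter uses a finite threshold $z^*$. At $z<z^*$, re-election occurs above a cutoff $\bar y$ with $\bar y-x_1=\Delta/2+(z^*-z)/\Delta$. This lies in $(0,1/2)$ when $z$ is close to $z^*$. Since $Q_1\ge\beta$,
$$r_1'(x_1)\ge\delta\beta\int_{\bar y}^\infty(y-x_1)\varphi(y-x_1)\,dy\ge\delta\beta\,\varphi(1/2)>\eta.$$
Thus $x_2>x_1>\hat x_2$ at a belief where the voter dismisses, contradicting Proposition 2.1. ∎

The main proof needs an estimate for the lognormal characteristic function. The contour shift below is known (see Gubner, 2006). Define $\Lambda_D(s)=\mathbb E\exp(-\mathrm ie^{s+DZ})$.

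**Lemma A.2.** *As $s\to\infty$, uniformly for $D$ in a compact subset of $(0,\infty)$, $\Lambda_D(s)$ is nonzero and*
$$\frac{\partial_s^k\Lambda}{\Lambda}=\Big(\!-\frac s{D^2}\Big)^k(1+o(1))\quad(k=1,2),\qquad\frac{\partial_D\partial_s^k\Lambda}{\Lambda}=O(s^{k+2})\quad(k=0,1).$$

*Proof.* Let $\varphi_D$ be the $N(0,D^2)$ density, so that $\Lambda=\int\exp(-\mathrm ie^u)\varphi_D(s-u)\,du$. The first factor is bounded on the strip $-\pi/2\le\operatorname{Im}u\le0$. Shifting the contour gives
$$\Lambda=\int\exp(-e^u)\,\varphi_D(T)\,du,\qquad T:=s-u+\mathrm i\pi/2.$$
Let $u^*$ solve $e^{u^*}=(s-u^*)/D^2$. Then $u^*\to\infty$ and $u^*=O(\log s)$. In terms of $U=u-u^*$, the integrand is a nonzero constant times $e^{\mathrm i\pi U/(2D^2)}$ times a probability density proportional to
$$\exp\!\big(-e^{u^*}(e^U-1-U)-U^2/(2D^2)\big).$$
The integral of this expression is at least a constant times $e^{-u^*/2}$. Outside any neighborhood of zero, the expression is at most $\exp(-ce^{u^*}-U^2/(2D^2))$ for some $c>0$. Hence all absolute moments of $U$ tend to zero.

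It follows that $\mathbb Ee^{\mathrm i\pi U/(2D^2)}\to1$ and that $T/s\to1$ in every moment. The operators $\partial_s$ and $\partial_s^2$ multiply the integrand by $-T/D^2$ and $T^2/D^4-1/D^2$. The operators $\partial_D$ and $\partial_D\partial_s$ multiply it by polynomials in $T$ of degrees two and three. The claims follow. ∎

**Proof of Proposition 3.1.** We choose, in this order, $\sigma>0$ small, $N$ large, $P>0$ small, and $\beta$ large.

**Part 0: Constants and the re-election rule.** Let $\lambda_0=-w_1'(\bar x)>0$. Fix $\eta>0$ smaller than $\lambda_0$, $\min|w_1''|$, and $(w_2'(\bar x)-w_1'(\bar x))/3$. Choose a smooth, compactly supported $\psi$ such that $\Psi(x):=\mathbb E\,\psi\big(\lambda(x+Z-\bar x+\sigma\lambda/2)\big)$ satisfies
$$|\Psi'-\lambda|\le\eta/4,\qquad|\Psi''|\le\eta/4\tag{A.3}$$
on $X$, for all $|\lambda-\lambda_0|\le\eta$ and $\sigma\le1$. It suffices to take $\psi(u)=u$ on a long enough interval, with bounds on $\psi'$ and $\psi''$ that do not depend on its length. Write $\psi_\sigma(z)=\psi(z/\sigma)$.

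Define
$$D_0=\bar x-\hat x_1,\qquad s_0=\log(2\pi N)-D_0^2/2,\qquad h=s_0/D_0,\qquad\tau=h^{-4},$$
$$\kappa=w_1(\hat x_1)-w_1(\bar x),\qquad\Lambda_0=\Lambda_{D_0}(s_0),\qquad\mu=\kappa/|\Lambda_0|,\qquad Q_0=\frac{\beta_1-\mu}{1-\delta}.$$
Both $h$ and $\mu$ diverge with $N$. Let $\mu_l=\mu-(1-\delta)\psi_\sigma(lP)>0$ and
$$K=\bigcup_{l\in\mathbb Z}\Big[lP,\ lP+\frac{P\mu_l}{\delta Q_0}\Big].$$
Set $\rho(b)=1$ if and only if $b=p$ or $z(b)\notin K$. Below, $z'$ always has a density, so the exception at $p$ does not affect rewards.

Outside $K$, we look for a value function $Q_1=Q_0+\psi_\sigma+\omega$, where $\omega$ belongs to $\Omega:=\{\omega\in L^\infty(\mathbb R):\|\omega\|_\infty\le\tau\}$. Type 1's reward is then the expectation of
$$\Phi_\omega(z'):=\delta\,\mathbb 1_{z'\notin K}\,\big(Q_0+\psi_\sigma(z')+\omega(z')\big).$$
Consider any family of functions $\chi$ with a common bound $|\chi(u)|+|\chi'(u)|\le C/(1+u^2)$. The intervals in $K$ shrink to points as $\beta\to\infty$. Hence, uniformly in $z$, $\omega$, and $\chi$,
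$$\int\Phi_\omega(z+u)\chi(u)\,du=\delta Q_0\!\int\!\chi-P\sum_l\mu_l\,\chi(lP-z)+\delta\!\int(\psi_\sigma+\omega)(z+u)\chi(u)\,du+o(1).\tag{A.4}$$

**Part 1: Rewards near pooling.** Suppose beliefs are updated by (3), with $\nu\in[N,N+2]$ and $|a-\hat x_1|\le h^{-3}$. Let $D=\bar x-a$, and let $r(x;\nu,a)$ be type 1's reward. By *the derivatives* of a function of $(x,\nu,a)$ we mean its partial derivatives in $x$, $\nu$, $a$, $xx$, $x\nu$, and $xa$.

Under effort $x$, $\log L$ is normal with mean $D(\bar x-x)-D^2/2$ and variance $D^2$. Let $g$ be the density of $L$, extended by zero to $\mathbb R$. It is a Schwartz function, as are its partial derivatives in $(x,a)$, with bounds that do not depend on $N$. The density of $(z'-z)/P$ is
$$\chi_P(u)=g(L_P(u))\Big(\frac1\nu+PL_P(u)\Big),\qquad L_P(u)=\frac{(1+P\nu)e^{-Pu}-1}{P\nu}.$$
It extends smoothly to $P=0$, where $\chi_0(u)=g(1-u/\nu)/\nu$. The $L^1$ norms of the derivatives of $\chi_0$ are bounded independently of $N$.

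We have $\partial_uL_P=-(1/\nu+PL_P)$ and $\partial_\nu L_P=(1-L_P)/(\nu(1+P\nu))$. Also, $L_P\le0$ for $u\ge\nu$, and $L_P\ge1+|u|/\nu$ for $u\le0$. So, for fixed $N$, each partial derivative of $\chi_P$ in $(u,x,\nu,a)$ is bounded by $C/(1+u^2)$, uniformly in $P\le1$.

We can therefore apply (A.4) to the density of $z'-z$ and its derivatives, and then let $P\to0$ by dominated convergence. This gives, uniformly in $z$ and $\omega$,
$$r=\delta Q_0-\mu+\psi_\sigma(z)+c(z)H+E,\tag{A.5}$$
where
$$H=\mu\Big(1-\sum_l\chi_0(l-z/P)\Big),\qquad c(z)=1-\frac{(1-\delta)\psi_\sigma(z)}\mu,$$
and $E$ differs from $\delta\int\omega(z+Pu)\chi_0(u)\,du$ by a term that is arbitrarily small together with its derivatives. We choose $P$ and then $\beta$ so that $|E|\le(1+\delta)\tau/2$ and the derivatives of $E$ are $O(\tau)$.

From here to the end of Part 3, $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$ and are uniform in all other variables. In particular, $c(z)=1+o(1)$.

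Since $\chi_0$ is the density of $\nu(1-L)$, Poisson summation gives
$$H=-2\mu\operatorname{Re}\sum_{k\ge1}e^{2\pi\mathrm ik(z/P+\nu)}\Lambda_D(s_k),\qquad s_k=\log(2\pi k\nu)+D(\bar x-x)-D^2/2.$$
Put $t=h(\bar x-x)$ and $\alpha=2\pi(z/P+\nu)+\arg\Lambda_0+\pi$. At $x=\bar x$, both $s_1-s_0$ and $D-D_0$ are $O(h^{-3})$, so Lemma A.2 gives $\Lambda_D(s_1)/\Lambda_0\to1$. Integrating the estimate for $\partial_s\log\Lambda$ from this point yields
$$\mu|\Lambda_D(s_k)|\le2\kappa\,k^{-h/(2D)}e^{-t/2}$$
for all $k$ and $x$. It also yields $\Lambda_D(s_1)/\Lambda_0=e^{-t}+o(1)$ for bounded $t$.

The terms with $k\ge2$ are thus exponentially small in $h$. Differentiating the series and applying Lemma A.2 again, we obtain:

- **(i)** $|H|\le Ce^{-t/2}$, $H_a=O(h^2)$, and all the derivatives of $H$ are $O(h^3e^{-t/2})$.
- **(ii)** For bounded $t$, both $H$ and $H_x/h$ equal $2\kappa e^{-t}\cos\alpha+o(1)$, and $H_\nu=-4\pi\kappa e^{-t}\sin\alpha+o(1)$.

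**Part 2: Type 1's behavior.** Fix $z$ and $\omega$. Let $\nu_z\in[N,N+1)$ be the value of $\nu$ at which $\alpha=\pi/6$ modulo $2\pi$. Restrict $\nu$ to $[\nu_z,\nu_z+1/6]$, so that $\alpha$ runs over $[\pi/6,\pi/2]$. Let $F=w_1+r$. We claim that exactly one pair $(\nu,a)$ in the allowed range solves
$$F(\bar x;\nu,a)=F(a;\nu,a),\qquad F_x(a;\nu,a)=0.\tag{A.6}$$

By (A.5), (i), and (ii),
$$F(\bar x;\nu,a)-F(a;\nu,a)=\kappa(2\cos\alpha-1)+o(1).$$
This difference changes sign as $\nu$ varies. Its derivative in $\nu$ is at most $-2\pi\kappa+o(1)$, and its derivative in $a$ is $O(h^2)$. So the first equation has a unique solution $\nu(a)$, with $\nu'(a)=O(h^2)$ and $\cos\alpha=1/2+o(1)$.

Next, $G(a):=F_x(a;\nu(a),a)$ satisfies
$$G(a)=w_1'(a)+O(h^{-4}),\qquad G'(a)=w_1''(a)+O(h^{-2})<0.$$
It has opposite signs at $\hat x_1\pm h^{-3}$, so it has a unique root. This proves the claim.

At this solution, $a$ and $\bar x$ are global maximizers of $F$. To see this, let $x^\circ=(\hat x_1+\bar x)/2$, and fix $T$ such that the bound $Ce^{-T/2}$ in (i) is below $w_1(\hat x_1)-w_1(x^\circ)$.

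- On $[0,x^\circ]$, $F_{xx}=w_1''+o(1)<0$, so $a$ is the maximizer there.
- On $[x^\circ,\bar x-T/h]$, $F(x)-F(a)\le w_1(x^\circ)-w_1(\hat x_1)+Ce^{-T/2}+o(1)<0$.
- On $[\bar x-T/h,\bar x]$, $F_x=h(\kappa e^{-t}+o(1))>0$, so $\bar x$ is the maximizer there.

**Part 3: Continuation values.** At the solution to (A.6), define
$$(\mathcal T\omega)(z):=\beta+F(a;\nu,a)-Q_0-\psi_\sigma(z)=w_1(a)-w_1(\hat x_1)+c(z)H+E,$$
with $H$ and $E$ evaluated at $x=a$. The solution is unique and has a Borel graph, so it is Borel in $z$. By (i),
$$|\mathcal T\omega|\le O(h^{-6})+(1+\delta)\tau/2\le\tau.$$
Hence $\mathcal T$ maps $\Omega$ into itself.

The set $\Omega$ is convex, and it is compact and metrizable in the weak-$*$ topology. Suppose $\omega_k\to\omega$ in this topology, and fix $z$. The kernels $\chi_P$ and $\partial_x\chi_P$ range over a compact subset of $L^1$, so $r$ and $r_x$ converge uniformly in $(x,\nu,a)$. By uniqueness, the solutions to (A.6) converge. Thus $\mathcal T\omega_k\to\mathcal T\omega$ pointwise, and hence weak-$*$.

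The Schauder–Tychonoff theorem now gives a fixed point $\omega$, and we use its representative $\mathcal T\omega$. Then $Q_1=Q_0+\psi_\sigma+\omega$ satisfies (1) at every $z\notin K$.

For $j\ge2$, let $\theta_j=(\beta+w_j(\bar x))/(\beta+w_1(\bar x))$ and set $Q_j=\theta_jQ_1$ outside $K$. Type $j$'s objective is then $\theta_jF+(w_j-\theta_jw_1)$. Since $\theta_j\to1$ as $\beta\to\infty$, the term in parentheses is strictly increasing for large $\beta$. So $\bar x$ is optimal. It yields $\beta+w_j(\bar x)+\theta_jr(\bar x)=\theta_jQ_1$, as required.

**Part 4: The remaining beliefs.** If types 1 and 2 are expected to choose distinct pure efforts, then $z'-z$ is normal. Suppose its mean and variance lie in a compact range that does not depend on $P$, with the variance positive. As $P\to0$, the sum in (A.4) converges to an integral. Type 1's reward is therefore
$$r(x)=\delta Q_0-\mu+\mathbb E\big[(\psi_\sigma+\delta\omega)(z')\,\big|\,x\big],\tag{A.7}$$
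up to an error that is arbitrarily small together with its first two derivatives in $x$. The term involving $\omega$ contributes at most $\tau$ to each of these derivatives. Type $j$'s reward is $\theta_jr$.

*The prior.* Let type 1 be expected to choose $\bar x-\sigma\lambda$, where $|\lambda-\lambda_0|\le\eta$, and let the other types choose $\bar x$. Then $z'=\sigma\lambda(y-\bar x+\sigma\lambda/2)$. By (A.3) and (A.7), $|r'-\lambda|\le\eta/2$ and $|r''|\le\eta/2$.

Type 1's objective is thus strictly concave. For small $\sigma$, its derivative at $\bar x-\sigma\lambda$ is within $3\eta/4$ of $\lambda-\lambda_0$. By continuity, it vanishes for some $\lambda$, which we select. For $j\ge2$ and large $\beta$, the derivative of the objective is at least $w_2'(\bar x)+\lambda_0-2\eta>0$, so $\bar x$ is optimal.

*Beliefs $b\ne p$ with $z\in K$.* Fix disjoint closed intervals $I_j\subset(0,\bar x)$ centered at the $\hat x_j$. Let the expected efforts of types 1 and 2 lie in $I_1\times I_2$. Since $\|\psi_\sigma\|_{L^1}=O(\sigma)$, (A.7) shows that $r'$ and $r''$ are $O(\sigma+\tau)$.

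Each type therefore has a unique optimal effort, which lies in $I_j$ and is continuous in $z$ and in the expected efforts. Brouwer's theorem gives expectations that are correct. The set of such fixed points has a closed graph in $z$, so its lexicographically smallest element is a Borel selection.

At these beliefs and at the prior, define $Q_j$ by (1). Politician optimality now holds everywhere.

**Part 5: The voter.** Let $d(b)=v(\bar x)-f(b)$. The three kinds of beliefs satisfy the following bounds.

- If $z\in K$ and $b\ne p$, then $d(b)\ge d_1:=v(\bar x)-v(\max I_n)>0$.
- At the prior, for small $\sigma$, we have $d(p)\in[d_0,d_1/2]$, where $d_0>0$ does not depend on $(N,P,\beta)$.
- If $z\notin K$, then $d(b)\le(N+2)P\,(v(\bar x)-v(0))$.

At all beliefs and for all efforts, the probability that $z'\in K$ tends to zero uniformly as $\beta\to\infty$. So, by (2), $v(\bar x)/(1-\delta)-V(b)$ is uniformly as close to $d(b)$ as we wish when $P$ is small and $\beta$ is large.

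It follows that $V(b)>V(p)$ if $z\notin K$, and that $V(b)<V(p)$ if $z\in K$ and $b\neq p$. This proves voter optimality and property 2. Property 1 holds once $\sigma(\lambda_0+\eta)<\varepsilon$, $(N+2)P<\varepsilon$, and $\beta$ is large. ∎

**Proof of Proposition 3.2.** Let $\eta=\hat x_2-\hat x_1$. The voter re-elects if and only if
$$z\in R:=\bigcup_{l\in\mathbb Z}\big[lP,\ lP+\mu/(\delta\beta)\big],$$
where $\mu$ will be close to $\eta/\varphi(0)$. Note that $z(p)=0\in R$. We first fix $P$ small, with $1-e^{-P}<p_1/2$, and an integer $k_0$ with $e^{-k_0P}<1/2$. We then choose an effort level, and finally $\beta$.

**Part 1: Limit rewards.** Suppose type 1 is expected to choose $a$ with probability $\gamma/(1+\gamma)$ and $x_1=\hat x_1+\xi$ otherwise, and type 2 is expected to choose $x_1+\Delta$. Given $k\in\{1,k_0\}$, parametrize $\gamma$ by $t$ through $\log(1+\gamma)=kP-\Delta(t-\Delta/2)$, and put $c=x_1+t$. The increment of $z$ is
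$$\ell(y)=kP+\Delta(y-c)-\log(1+\gamma L(y)),\qquad L(y)=\varphi(y-a)/\varphi(y-x_1).$$
Let $y_l=\ell^{-1}(lP)$. If $z\in R$ and $Q_j=\beta+O(1)$, then as $\beta\to\infty$ every type's reward converges to
$$r(x)=\mu\sum_l\varphi(y_l-x)/\ell'(y_l).$$

Take $\xi$ large, with $a-\hat x_1$ and $t$ of order at most $1/\xi$ and $\Delta$ of order $\xi^{-2}$. Call a term *negligible* if it and its first two derivatives in $(x,a,\xi,t,\Delta)$ are $O(e^{-c'\xi^2})$ for some $c'>0$.

For $l\ge k$, $L(y_l)$ is negligible. These points are thus $c+(l-k)P/\Delta$, with weights $\mu/\Delta$, up to negligible terms.

For $l<k$, we have $\log(1+\gamma L(y_l))\ge P/2$. Hence $y_l\le\hat x_1+\xi/2+1$, and $\ell'(y_l)$ is of order $\xi$. Since $\ell'\le2\xi$ everywhere, these points are at least $P/(2\xi)$ apart, so they contribute $O(1)$ to $r$. On $y\le\hat x_1+3\xi/8$, $\ell$ is affine with slope of order $\xi$, up to a negligible term. Applying Poisson summation there, we conclude that, up to negligible terms,
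$$r(x)=\frac\mu P\ \text{ if }|x-\hat x_1|\le\frac\xi4,\qquad r(x)=\frac\mu\Delta\varphi(c-x)\ \text{ if }|x-c|\le\frac\xi4.\tag{A.8}$$
Moreover, $r(x)=(\mu/\Delta)\varphi(c-x)+O(1)$ for $x=O(\xi)$, and $r=O(\xi^2)$ everywhere.

**Part 2: Equilibrium with limit rewards.** We need the three first-order conditions and type 1's indifference. Dropping negligible terms, these are equivalent to $a=\hat x_1$ and
$$\xi=\frac\mu\Delta t\varphi(t),\qquad\frac{\xi^2}2+\frac\mu P=\frac\mu\Delta\varphi(t),\qquad\xi+\Delta-\eta=\frac\mu\Delta(t-\Delta)\varphi(t-\Delta).\tag{A.9}$$
Write $\zeta=1/\xi$. The first two equations give
$$t=\frac{\xi}{\xi^2/2+\mu/P}=2\zeta+O(\zeta^3),\qquad\Delta=\frac{\mu\varphi(t)}{\xi^2/2+\mu/P}=2\mu\varphi(0)\zeta^2+O(\zeta^4).$$
The third becomes
$$\eta=\Delta+\frac\mu\Delta\int_{t-\Delta}^t(1-u^2)\varphi(u)\,du=\mu\varphi(0)\big(1-4\zeta^2+O(\zeta^3)\big).$$
The right side is analytic in $(\zeta,\mu)$ near $(0,\eta/\varphi(0))$. So for each small $\zeta>0$ there is a solution $\mu$ near $\eta/\varphi(0)$, at which the derivative in $\zeta$ is $-8\eta\zeta(1+o(1))$.

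Fix this $\mu$, and regard the four conditions as a system in $(a,\xi,t,\Delta)$. The Jacobian of the first two equations of (A.9) in $(t,\Delta)$ has absolute determinant $\mu^2\varphi(t)^2/\Delta^3$. Together with the derivative just computed, this shows that the inverse of the full Jacobian is bounded by a power of $\xi$. So are the second derivatives on a ball of radius $\zeta^3$. By the Newton–Kantorovich theorem, the system with the negligible terms restored has a nondegenerate solution exponentially close to this one, for each $k\in\{1,k_0\}$.

These efforts are globally optimal. By (A.8), all objectives are strictly concave on $|x-\hat x_1|\le\xi/4$ and on $|x-c|\le1/2$. Since $\mu\varphi(0)/\Delta=(1+o(1))\xi^2/2$, the bounds after (A.8) show that elsewhere every objective is below $-c'\xi^2$ for some $c'>0$. So type 1's maximizers are exactly $a$ and $x_1$. Type $j$'s objective exceeds type 1's by $(\hat x_j-\hat x_1)x$ plus a constant. Each $j\ge2$ thus has a unique maximizer, which is near $c$ and equals $x_1+\Delta$ for $j=2$.

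**Part 3: Finite $\beta$.** Fix $\xi$ large, and write $Q_j=\beta+\omega_j$ on $R$, with $0\le\omega_j\le C_0$. Rewards converge to $r$ with their first two derivatives, on compact sets and uniformly in $z\in R$ and $\omega$. For large $\beta$, the estimates in Part 1 also bound them by a constant that does not depend on $C_0$, and we take $C_0$ to be this constant.

The nondegenerate solution for $k=1$ therefore persists, is locally unique, and remains globally optimal. The map sending $(\omega_j)_j$ to $(\max_x\{w_j+r_j\})_j$ preserves the bounds $0\le\omega_j\le C_0$. It has a fixed point by the argument in Part 3 of the previous proof. This specifies play at all $b\ne p$ with $z\in R$. At $p$, we use the solution for $k=k_0$.

At $z\notin R$, let expected efforts be near the ideal ones. By Poisson summation, the limit reward differs from $\mu/P$ by a term that vanishes with its first two derivatives as $P\to0$. For small $P$, the Brouwer argument in Part 4 of the previous proof gives optimal efforts near the ideal ones.

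Flow payoffs thus satisfy
$$f(b)\ge\xi e^{-P}-O(1)\ \text{ if }z\in R,\ b\ne p,\qquad f(b)=O(1)\ \text{ if }z\notin R,$$
$$f(p)=\xi\big(1-p_1(1-e^{-k_0P})\big)+O(1).$$
By the choice of $P$ and $k_0$, $f(p)$ lies strictly between the other two, by a margin of order $\xi$. Re-election probabilities vanish uniformly as $\beta\to\infty$, so $V(b)-V(p)=f(b)-f(p)+o(1)$, and the voter's rule is optimal. Finally, $(1-\delta)V(p)\ge f(p)\ge(1-p_1)\xi-O(1)$, which exceeds $M$ for large $\xi$. ∎
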